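\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Tight bounds on local and degree anti-Ramsey numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The local anti-Ramsey number $AR(H)$ is the least $n$ for which every properly edge coloured $K_n$ contains a rainbow copy of $H$. Gilboa and Hefetz showed that $AR(H) \leq k e(H) - k + v(H)$ when $H$ has degeneracy $k$. We improve this to $\max\{v(H), O(k e(H)/\log (k+1))\}$. Up to the constant, this is optimal for every degeneracy and every number of edges, even for degree anti-Ramsey numbers. A more general form of the bound determines the order of magnitude of $AR(H)$ for every graph with maximum degree at most $e(H)^{1-\alpha}$, and the asymptotic value of both numbers for a large class of sparse graphs. We also find the order of magnitude of the degree anti-Ramsey number of every complete bipartite graph and every connected regular graph. The main tool is a weighted random greedy embedding, analysed with scalar and matrix martingales.
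\end{abstract}

\section{Introduction} \label{sec:intro}

A subgraph of an edge coloured graph is \emph{rainbow} if no colour appears on it twice. Say that a graph $G$ \emph{forces} a graph $H$ if $G$ contains a rainbow copy of $H$ under each of its proper edge colourings. The \emph{local anti-Ramsey number} $AR(H)$ is the least $n$ such that $K_n$ forces $H$. The \emph{degree anti-Ramsey number} $AR_d(H)$, defined by Alon~\cite{Alon}, is the least maximum degree of a graph which forces $H$. The definitions and Vizing's Theorem give
\begin{equation} \label{eq:trivial}
e(H) - 1 \leq AR_d(H) \leq AR(H) - 1 .
\end{equation}

Following work of Babai~\cite{Babai}, Alon, Lefmann and R\"odl~\cite{ALR} proved that $AR(K_k) = \Theta(k^3/\log k)$, and Alon~\cite{Alon} showed that $AR_d(K_k)$ has the same order. For arbitrary graphs, Gilboa and Hefetz~\cite{GH} improved a bound of Alon, Jiang, Miller and Pritikin~\cite{AJMP} by showing that
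\begin{equation} \label{eq:GH}
AR(H) \leq k e(H) - k + v(H) \textrm{ for every graph $H$ of degeneracy $k$.}
\end{equation}
The estimate $AR(H) = (1+o(1)) \max\{e(H), v(H)\}$ was later obtained for trees by Montgomery, Pokrovskiy and Sudakov~\cite{MPS}, and for graphs of bounded maximum degree by Ehard, Glock and Joos~\cite{EGJ}. We know of no earlier improvement of the order of magnitude in~\eqref{eq:GH} which applies to all graphs. Our first result gives the correct order.

\begin{theorem} \label{thm:degenerate}
There is a constant $C$ such that every graph $H$ of degeneracy $k$ satisfies
$$
AR(H) \leq \max\left\{v(H), \frac{C k e(H)}{\log (k+1)}\right\} \quad \textrm{and} \quad AR_d(H) \leq \frac{C k e(H)}{\log (k+1)} \,.
$$
Conversely, for all $k \geq 1$ and $m \geq \binom{k+1}{2}$, some graph $H$ of degeneracy $k$ with $m$ edges satisfies $AR_d(H) = \Omega(km/\log(k+1))$.
\end{theorem}

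Every graph of degeneracy $k$ has at least $\binom{k+1}{2}$ edges, so the converse covers all possible pairs $k,m$. The upper bound is a special case of our main theorem, which is stated in terms of the parameter
$$
\psi(H) = \max_{F \subseteq H} \frac{e(F)^2}{v(F)} \,.
$$
Note that $\psi(H) \leq k e(H)$ if $H$ has degeneracy $k$.

\begin{theorem} \label{thm:main}
For every $\eps > 0$ there is a constant $C$ such that $K_n$ forces $H$ whenever
\begin{equation} \label{eq:main}
n \geq \max\left\{(1+\eps) e(H), \; (1+\eps) v(H), \; \frac{C \psi(H)}{\log\left(2 + \psi(H)/\Delta(H)\right)}\right\} .
\end{equation}
\end{theorem}

We complement this with a lower bound. Let $\psi_c(H)$ be defined like $\psi(H)$, with the maximum restricted to connected subgraphs.

\begin{theorem} \label{thm:lower}
Every graph $H$ satisfies
$$
AR(H) = \Omega\left(\frac{\psi(H)}{\log(2+\psi(H))}\right) \quad \textrm{and} \quad AR_d(H) = \Omega\left(\frac{\psi_c(H)}{\log(2+\psi_c(H))}\right) .
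$$
\end{theorem}

The two bounds on $AR(H)$ match for each individual graph, unless it has a vertex of degree $e(H)^{1-o(1)}$.

\begin{corollary} \label{cor:order}
Fix $\alpha > 0$. If $H$ has no isolated vertices and $\Delta(H) \leq e(H)^{1-\alpha}$, then
$$
AR(H) = \Theta_{\alpha}\left(e(H) + \frac{\psi(H)}{\log (e(H)+1)}\right) .
$$
If $H$ is connected and $d$-regular, then $AR(H)$ and $AR_d(H)$ are both $\Theta\left(e(H)\left(1 + d/\log v(H)\right)\right)$.
\end{corollary}

For cliques this recovers the results of~\cite{Alon, ALR}. For sparse graphs, Theorem~\ref{thm:main} shows that~\eqref{eq:trivial} is asymptotically tight.

\begin{corollary} \label{cor:asymptotic}
For any sequence of connected graphs $H$ whose degeneracy is $o\left(\log (e(H)/\Delta(H))\right)$, both $AR(H)$ and $AR_d(H)$ are $(1+o(1)) e(H)$.
\end{corollary}

This applies, for instance, to connected planar graphs with $\Delta(H) = o(v(H))$. It also applies to connected $d$-regular graphs with $d = o(\log v(H))$, whereas by Corollary~\ref{cor:order} the conclusion fails once $d$ is a large multiple of $\log v(H)$.

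Our last result concerns complete bipartite graphs. For $s \leq t$, let $f(s,t)$ and $g(s,t)$ be the least $n$ for which $K_{n,n}$, respectively $K_{s,n}$, forces $K_{s,t}$. Gilboa and Hefetz asked how the three quantities $AR_d(K_{s,t}) \leq f(s,t) \leq g(s,t)$ are related.

\begin{theorem} \label{thm:bipartite}
For all $1 \leq s \leq t$, each of $AR_d(K_{s,t})$, $AR(K_{s,t})$ and $f(s,t)$ is $\Theta(s^2 t/\log(s+1))$.
\end{theorem}

It is known that $g(s,t) = (s^2-s+1)(t-1)+1$ when $s-1$ is a prime power (see~\cite[Section 5]{GH}). For such $s$, therefore, $g(s,t)/f(s,t)$ has order $\log s$.

\subsection{Notation}
We write $v(G)$, $e(G)$ and $\Delta(G)$ for the number of vertices, the number of edges and the maximum degree of $G$. The graph $H$ always has at least one edge. Its \emph{degeneracy} is the largest minimum degree of one of its subgraphs. Logarithms are natural. We use $\|\cdot\|$ for the Euclidean norm of a vector and for the operator norm of a matrix, and $\one[E]$ for the indicator of $E$.

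Section~\ref{sec:upper} contains the proof of Theorem~\ref{thm:main}, and Section~\ref{sec:lower} that of Theorem~\ref{thm:lower}. The other results are derived in Section~\ref{sec:applications}, and Section~\ref{sec:open} describes what remains open.

\section{General upper bound} \label{sec:upper}

Let $V$ be a set of size $n$. A \emph{Latin array} on $V$ is a function $c$ on $V \times V$ which is injective in each variable. Its values are called colours. A proper edge colouring of $K_n$ becomes a symmetric Latin array once each pair $(x,x)$ is given a new colour of its own. Theorem~\ref{thm:main} is thus a consequence of the following statement.

\begin{proposition} \label{prop:array}
For every $\eps > 0$ there is a constant $C$ with the following property. If~\eqref{eq:main} holds and $c$ is a Latin array on a set $V$ of size $n$, then one can number the vertices of $H$ as $1, \ldots, v(H)$ and choose distinct $w_1, \ldots, w_{v(H)} \in V$ so that the colours $c(w_a, w_t)$, where $a < t$ and $at \in E(H)$, are distinct.
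\end{proposition}

As in~\cite{GH}, we embed the vertices one by one. However, we choose the images at random, and we continue when only a small fraction of $V$ is still available. Each candidate image carries a weight, which is rescaled to make it a martingale and is frozen before it becomes too large. This device comes from Johansson's colouring theorem for triangle-free graphs (see~\cite{MR}). The main work is to show that, with these weights, colours are used up at an almost even rate, so that few weights are frozen.

We use Tropp's matrix form of Azuma's inequality. The scalar inequality is the case $n_1 = n_2 = 1$.

\begin{theorem}[{\cite[Section 7]{Tropp}}] \label{thm:azuma}
Let $Y_1, \ldots, Y_p$ be a martingale difference sequence of real $n_1 \times n_2$ matrices with $\|Y_t\| \leq b_t$, where the $b_t$ are constants. Then for every $z > 0$,
$$
\mathbb{P}\Big(\Big\|\sum_t Y_t\Big\| \geq z\Big) \leq (n_1+n_2) \exp\Big(-\frac{z^2}{8 \sum_t b_t^2}\Big).
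$$
\end{theorem}

\subsection{Ordering the vertices}

We may assume that $\eps \leq 1/2$. Write $v, \psi, \Delta$ for $v(H), \psi(H), \Delta(H)$, and let $R = \psi/\Delta$. Given a numbering of $V(H)$, let $A_t = \{a < t : at \in E(H)\}$ and $d_t = |A_t|$.

We first dispose of the case $R \leq R_0$, where $R_0 = R_0(\eps)$ is a large constant. Any $t$ vertices of $H$ span at most $\sqrt{\psi t}$ edges. Repeatedly removing a vertex of minimum degree therefore gives a numbering with $d_t \leq 2\sqrt{\psi/t}$. If we choose the $w_u$ greedily, then at step $u$ fewer than $v + d_u \sum_{t<u} d_t \leq v + 8\psi$ elements of $V$ are forbidden. Since $n - v \geq \eps n/2$, this succeeds if $C \geq 16 \log(2+R_0)/\eps$.

For the rest of the section, $R$ is sufficiently large in terms of $\eps$, and asymptotic notation refers to $R \to \infty$. Taking $C \geq 1$, we have $R \leq \psi \leq n \log(2+R)$ and hence $R \leq n^2$. Set
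$$
r = \lfloor R^{1/100} \rfloor \leq n^{1/50}, \qquad K = r^{1/30} \leq n^{1/1500}, \qquad L = \frac{\eps \log K}{2000}, \qquad \delta = \frac{\eps}{10} \,.
$$
Then $L \geq 1$, and~\eqref{eq:main} gives $\psi \leq Ln$ if $C \geq 10^7/\eps$. For $1 \leq t \leq v$ let $k_t = 5\sqrt{Ln/t}$ and $\sigma_t = k_1 + \ldots + k_t$, and let $\sigma_0 = 0$. The sequence $k_t$ is decreasing, and
\begin{equation} \label{eq:k}
k_t \geq 5, \qquad k_t \sigma_t \leq 50 L n, \qquad \sum_{t \leq v} k_t^2 \leq n^{1.01} .
\end{equation}

\begin{lem} \label{lem:order}
The vertices of $H$ can be numbered so that $d_t + 1 \leq k_t$ for every $t$, and $\{1, \ldots, v\}$ splits into intervals, called blocks, such that every block $I$ has the following properties:
\begin{description}
\item[(a)] $I$ is independent in $H$, and the sets $A_t$ with $t \in I$ are pairwise disjoint.
\item[(b)] $k_I := \sum_{t \in I} k_t$ is at least $r$, and is at most $2r^2$ unless $|I| = 1$.
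\end{description}
\end{lem}

\begin{proof}
We construct the blocks from last to first. Suppose that $p$ vertices remain, and consider the graph they induce. Its average degree is at most $2\sqrt{Ln/p}$, so at least $p/2$ of its vertices have degree at most $4\sqrt{Ln/p} \leq k_p - 1$. Call these vertices low. If $k_p \geq r$, give the number $p$ to a low vertex and let it form a block.

Otherwise $p > 25\psi/r^2 \geq 4r^2\Delta$, and at most $r\Delta$ vertices lie within distance $2$ of any given low vertex. We can therefore choose greedily $r$ low vertices at pairwise distance at least $3$. They form the block $\{p-r+1, \ldots, p\}$. The required properties follow, since $k_p \leq k_t \leq 2k_p < 2r$ for every $t$ in this block.
\end{proof}

Fix such a numbering. As $t k_t^2 = 25Ln$, we also have
\begin{equation} \label{eq:d}
d_t \leq \min\{t, k_t\} \leq (25Ln)^{1/3} \leq n^{0.34}.
\end{equation}
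A block $I$ is \emph{light} if $k_I \leq n^{0.1}$ and \emph{heavy} otherwise. By (b), a heavy block consists of one vertex.

\subsection{The random embedding}

It is convenient to treat vertices and colours alike. Let $\Gamma$ be the disjoint union of $V$ and the set of colours, so $|\Gamma| \leq 2n^2$. Add a row $*$ to the array by setting $c(*,x) = x$. The extended array is still injective in each variable. For $S \subseteq V$ and $x \in V$ let
$$
S^* = S \cup \{*\}, \qquad B(S,x) = \{c(y,x) : y \in S^*\} \subseteq \Gamma.
$$
For fixed $S$, a colour lies in $B(S,x)$ for at most $|S|$ values of $x$, and an element of $V$ for exactly one. Write $S_t = \{w_a : a \in A_t\}$ and $B_t = B(S_t, w_t)$, so that $|B_t| \leq k_t$. It suffices to choose $w_1, \ldots, w_v$ so that $B_1, \ldots, B_v$ are pairwise disjoint.

At step $t$, depending on the outcome of the earlier steps, our process will either halt or draw $w_t$ from a distribution $\nu_t$ on $V$ satisfying
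\begin{equation} \label{eq:spread}
\nu_t(x) \leq 2K/n \textrm{ for every } x, \quad \textrm{and hence} \quad \|\nu_t\| \leq \sqrt{2K/n}.
\end{equation}
For the step at which it halts and for all later steps, we put $\nu_t = 0$ and $B_t = \emptyset$, and say that the step is not carried out. Let $\mathbb{P}_t$ and $\mathbb{E}_t$ denote probability and expectation conditional on the first $t-1$ steps. For $\gamma \in \Gamma$ let
$$
\mu_t(\gamma) = \mathbb{P}_t(\gamma \in B_t), \qquad q_t(\gamma) = \prod_{s \leq t} (1 - \mu_s(\gamma)).
$$

Suppose that $E_1, E_2, \ldots$ are events such that $E_t$ is determined by the first $t$ steps and $\lambda_t := \mathbb{P}_t(E_t) \leq 1/2$. Put $\Lambda_t = \lambda_1 + \ldots + \lambda_t$. The \emph{weight} of this sequence at time $t$ is
$$
M_t = \prod_{s \leq t \,:\, \Lambda_s \leq \frac12 \log K} \frac{1 - \one[E_s]}{1 - \lambda_s} \,.
$$
It is \emph{frozen} if $\Lambda_t > \frac12 \log K$. Since $\Lambda_s$ is known before step $s$, the weights form a martingale with $M_0 = 1$. Since $(1-\lambda)^{-1} \leq \exp(2\lambda)$ for $0 \leq \lambda \leq 1/2$, we have
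\begin{equation} \label{eq:M}
0 \leq M_t \leq K, \qquad |M_t - M_{t-1}| \leq K(\one[E_t] + \lambda_t).
\end{equation}
In particular, if in a family of such sequences at most $s$ events can occur together at step $t$, then the absolute changes of the weights at that step add up to at most $2Ks$.

Let $I$ be a block with first element $p+1$, and let $u \in I$. By Lemma~\ref{lem:order}(a), $S_u$ is known after step $p$. For each $x \in V$ we now define a weight $W_u(x)$, also known after step $p$.

\begin{description}
\item[Light blocks.] For each fixed $B \subseteq \Gamma$ with $|B| \leq n^{0.1}$, let $M_t(B)$ be the weight of the sequence of events $\{B_t \cap B \neq \emptyset\}$. By~\eqref{eq:spread}, here $\lambda_t \leq 2K|B|k_t/n \leq n^{-0.3}$. We set $W_u(x) = M_p(B(S_u,x))$.

\item[Heavy blocks.] Here $u = p+1$. For $t \leq p$, let $E_t(x)$ be the event that step $t$ is carried out and at least one of the following holds:
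\begin{description}
\item[(i)] $c(w_a, x) \in B_t$ for some $a \in A_u$ with $a < t$.
\item[(ii)] $t \in A_u$ and $c(w_t, x) \in B_1 \cup \ldots \cup B_{t-1}$.
\end{description}
Let $s_t = d_u d_t + \one[t \in A_u]\sigma_u$. Given the first $t-1$ steps, for each $x$ at most $s_t$ values of $w_t$ cause $E_t(x)$, and each value of $w_t$ causes $E_t(x)$ for at most $s_t$ values of $x$. By~\eqref{eq:k}, \eqref{eq:d} and $k_u > n^{0.1}$,
\begin{equation} \label{eq:s}
s_t \leq n^{0.91}, \qquad \sum_{t \leq p} s_t \leq 100Ln, \qquad \sum_{t \leq p} s_t^2 \leq n^{1.92}.
\end{equation}
In particular $\mathbb{P}_t(E_t(x)) \leq 2Ks_t/n \leq 1/2$. We let $W_u(x)$ be the weight of the sequence $E_t(x)$ at time $p$.
\end{description}

Step $u$ is now as follows. Let $X_u$ be the set of $x \in V$ for which $W_u(x)$ is not frozen and $B(S_u,x)$ is disjoint from $B_1 \cup \ldots \cup B_{u-1}$. If $\sum_{x \in X_u} W_u(x) < n/(1+\delta)$, halt. Otherwise choose $w_u \in X_u$ with probability proportional to $W_u$. Then $\nu_u(x) \leq (1+\delta)W_u(x)/n$, so~\eqref{eq:spread} holds at step $u$, and the process is well defined by induction. If it never halts, it produces the required $w_1, \ldots, w_v$.

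\subsection{Good blocks}

For a block $I$, let $m_I(\gamma) = |I|$ if $\gamma \in V$ and $m_I(\gamma) = \sum_{u \in I} d_u$ if $\gamma$ is a colour. Thus $\gamma \in B(S_u,x)$ for at most $m_I(\gamma)$ pairs $(u,x) \in I \times V$, and by~\eqref{eq:main},
\begin{equation} \label{eq:m}
m_I(\gamma) \leq k_I, \qquad \sum_I m_I(\gamma) \leq \frac{n}{1+\eps} \,.
\end{equation}
Let $Q_t$ be the $V \times V$ matrix with entries $Q_t(x,y) = \one[c(y,x) \in B_t] - \mu_t(c(y,x))$.

A block $I$ with first element $p+1$ is \emph{reached} if steps $1, \ldots, p$ are carried out. A reached block is \emph{good} if it has the following three properties:
\begin{description}
\item[(G1)] $\sum_{x \in V} W_u(x) \geq n - n^{0.97}$ for every $u \in I$.
\item[(G2)] There is a vector $D_I \in \mathbb{R}^{\Gamma}$ with $\|D_I\| \leq K^{-4} k_I \sqrt{n}$ such that, for every $\gamma \in \Gamma$,
$$
q_p(\gamma) \sum_{(u,x)} W_u(x) \leq (1+\delta)\left(m_I(\gamma) + |D_I(\gamma)|\right).
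$$
The sum is over the $(u,x) \in I \times V$ for which $\gamma \in B(S_u,x)$ and $W_u(x)$ is not frozen.
\item[(G3)] If $I = \{u\}$ is heavy, then $\|\sum_{t<a} Q_t\| \leq n^{0.51}$ for every $a \in A_u$.
\end{description}

\begin{lem} \label{lem:nohalt}
If every reached block is good, then the process does not halt.
\end{lem}

\begin{proof}
Suppose that steps $1, \ldots, u-1$ are carried out, and let $I$ be the block of $u$, with first element $p+1$. We show that step $u$ is carried out as well. Below, $J$ ranges over the blocks preceding $I$. Put
$$
\mu(\gamma) = \sum_{t \leq p} \mu_t(\gamma), \qquad \rho(\gamma) = \frac1n \sum_J |D_J(\gamma)|,
$$
and note that $\|\rho\| \leq K^{-4}\sigma_p/\sqrt{n}$. Recall that $\nu_t \leq (1+\delta)W_t/n$, that $\nu_t$ vanishes where $W_t$ is frozen, and that $q_t(\gamma)$ is non-increasing in $t$. Hence (G2), applied to each $J$, gives
$$
1 - q_p(\gamma) = \sum_{t \leq p} q_{t-1}(\gamma)\mu_t(\gamma) \leq (1+\delta)^2 \Big(\frac1n \sum_J m_J(\gamma) + \rho(\gamma)\Big).
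$$
If $\rho(\gamma) \leq \delta$, then the right-hand side is at most $1 - \eps/4$ by~\eqref{eq:m}. Then $q_t(\gamma) \geq \eps/4$ for all $t \leq p$, and the same display gives $\mu(\gamma) \leq (8/\eps)(\sigma_p/n + \rho(\gamma))$. If $\rho(\gamma) > \delta$, then~\eqref{eq:spread} and~\eqref{eq:m} give $\mu(\gamma) \leq 2K \leq 2K\rho(\gamma)/\delta$. In both cases
\begin{equation} \label{eq:flat}
\mu(\gamma) \leq \frac{8\sigma_p}{\eps n} + K^2 \rho(\gamma).
\end{equation}

Let $\Lambda(x)$ be the value of $\Lambda_p$ for the sequence which defines $W_u(x)$. If $I$ is light, then
$$
\Lambda(x) \leq \sum_{y \in S_u^*} \mu(c(y,x)).
$$
If $I$ is heavy, then bounding (i) and (ii) separately gives
\begin{align*}
\Lambda(x) &\leq \sum_{a \in A_u} \Big(\mu(c(w_a,x)) + \sum_{y \in V} \nu_a(y) \sum_{t<a} \one[c(y,x) \in B_t]\Big) \\
&\leq \sum_{a \in A_u} \Big(\mu(c(w_a,x)) + \sum_{y \in V} \nu_a(y)\mu(c(y,x)) + \Big(\sum_{t<a} Q_t \nu_a\Big)(x)\Big).
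\end{align*}
For every $y$, the vector $(\rho(c(y,x)))_{x \in V}$ has norm at most $\|\rho\|$. Substitute~\eqref{eq:flat} and use $k_u\sigma_p \leq 50Ln$, together with~\eqref{eq:d}, \eqref{eq:spread} and (G3). In both cases we obtain a vector $h \in \mathbb{R}^V$ with
\begin{gather*}
\Lambda(x) \leq 800L/\eps + h(x) = 0.4 \log K + h(x), \\
\|h\| \leq 2k_uK^2\|\rho\| + n^{0.34} n^{0.51}\sqrt{2K/n} \leq 101 L K^{-2}\sqrt{n}.
\end{gather*}
If $W_u(x)$ is frozen, then $h(x) > 0.1\log K \geq 101L$. So at most $K^{-4}n$ of the weights $W_u(x)$ are frozen.

Now let $x \notin X_u$ be such that $W_u(x)$ is positive and not frozen. Then none of the $p$ events defining $W_u(x)$ has occurred. If $I$ is light, it follows that $B(S_u,x)$ meets some $B_t$ with $p < t < u$, and there are at most $k_I^2 \leq n^{0.2}$ such $x$. If $I$ is heavy, it follows that $x \in \{w_1, \ldots, w_p\}$ or $c(w_a,x) \in B_a$ for some $a \in A_u$. Since $u = 25Ln/k_u^2 \leq 25Ln^{0.8}$, there are at most $u + n^{0.68} \leq n^{0.9}$ such $x$. By (G1) and~\eqref{eq:M},
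$$
\sum_{x \in X_u} W_u(x) \geq n - n^{0.97} - K\left(K^{-4}n + n^{0.9}\right) \geq \frac{n}{1+\delta} \,,
$$
as required.
\end{proof}

It remains to show that blocks are likely to be good. For heavy blocks we use matrix martingales, much as in the study of expansion of random Cayley graphs~\cite{CM}.

\begin{lem} \label{lem:heavy}
The probability that a given heavy block is reached and is not good is $o(1/n)$.
\end{lem}

\begin{proof}
Let the block be $I = \{u\}$, and let $\xi(x) = W_u(x) - 1$. The definition of $W_u$ makes sense even if the process halts earlier. For $y \in V^*$ and $x \in V$, define $\Gamma \times V$ matrices $P_y$ and $P'_x$ by
$$
P_y(\gamma, z) = \one[c(y,z) = \gamma], \qquad P'_x(\gamma, z) = \one[c(z,x) = \gamma].
$$
Each has at most one non-zero entry in every row and column, and so has norm at most $1$. Put $P_{w_a} = 0$ if step $a$ is not carried out.

By Theorem~\ref{thm:azuma}, a sum of martingale differences whose dimensions are at most $2n^2$ has norm at most $(\sum_t b_t^2)^{1/2} \log n$ with probability $1 - n^{-\omega(1)}$. We apply this to the following sums.

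By~\eqref{eq:M}, both $\sum_x \xi(x)$ and $Z := \sum_x \xi(x)P'_x$ are sums of martingale differences with $b_t = 2Ks_t$. The matrix
$$
Y := \sum_{a \in A_u}\Big(P_{w_a} - \sum_{y \in V}\nu_a(y)P_y\Big)
$$
is a sum of $d_u$ martingale differences of norm at most $2$. Finally, the matrix with entries $\one[c(y,x) \in B_t]$ has at most $k_t$ ones in every row and column, so the $Q_t$ are martingale differences with $\|Q_t\| \leq 2k_t$. By~\eqref{eq:k} and~\eqref{eq:s}, with probability $1 - o(1/n)$, property (G3) holds and
$$
\Big|\sum_x \xi(x)\Big| \leq n^{0.97}, \qquad \|Z\| \leq n^{0.97}, \qquad \|Y\| \leq 2\sqrt{k_u}\log n.
$$

Assume this, and that $I$ is reached. Then (G1) holds. For (G2), let $D_I = \sum_{y \in S_u^*} P_y\xi$. For every $\gamma$,
$$
\sum_{x \,:\, \gamma \in B(S_u,x)} W_u(x) \leq m_I(\gamma) + D_I(\gamma),
$$
so we need only bound $\|D_I\|$. The identity $\sum_y \nu_a(y)P_y\xi = Z\nu_a$ gives $D_I = P_*\xi + Y\xi + \sum_{a \in A_u} Z\nu_a$. Since $\|\xi\| \leq K\sqrt{n}$ and $k_u > n^{0.1}$,
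$$
\|D_I\| \leq \left(1 + 2\sqrt{k_u}\log n\right)K\sqrt{n} + k_u n^{0.97}\sqrt{2K/n} \leq n^{-0.02}k_u\sqrt{n} \leq K^{-4}k_u\sqrt{n}.
$$
Thus $I$ is good.
\end{proof}

For a light block, $k_I$ may be far smaller than $\log n$, and the last argument is of no use. On the other hand, we can now afford a union bound over all possible values of the sets $S_u$.

\begin{lem} \label{lem:light}
The probability that a given light block is reached and is not good is $o(1/n)$.
\end{lem}

\begin{proof}
Let the block be $I$, with first element $p+1$. Write $k = k_I$ and $j = k_{p+1}$. Then
$$
K^{30} \leq k \leq n^{0.1}, \qquad j\sigma_p \leq 50Ln, \qquad d_u + 1 \leq j \leq k \textrm{ for every } u \in I.
$$
A \emph{configuration} is a family $(T_u)_{u \in I}$ of pairwise disjoint subsets of $V$ with $|T_u| = d_u$. There are at most $n^k$ configurations. If $I$ is reached, then $(S_u)_{u \in I}$ is one of them, by Lemma~\ref{lem:order}(a).

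The \emph{letters} of a configuration are $*$ and the elements of $\bigcup_u T_u$. There are at most $k$ letters. A \emph{word} is a sequence $(y_1,y_2,y_3,y_4)$ of letters with $y_1 \neq y_2$ and $y_3 \neq y_4$. It is \emph{paired} if $\{y_1,y_2\} = \{y_3,y_4\}$. For $\beta, \beta' \in \Gamma$, the word \emph{leads from $\beta$ to $\beta'$} if there are $x,x' \in V$ with
\begin{equation} \label{eq:word}
c(y_1,x) = \beta, \qquad c(y_2,x) = c(y_3,x'), \qquad c(y_4,x') = \beta'.
\end{equation}
The word and $\beta$ determine $x$, $x'$ and $\beta'$. Moreover, solving~\eqref{eq:word} from both ends shows that $\beta$, $\beta'$ and any three entries of the word determine the fourth. A configuration is \emph{generic} if, for all $\beta,\beta' \in \Gamma$, at most $10^7k$ unpaired words lead from $\beta$ to $\beta'$.

\begin{claim} \label{cl:generic}
The probability that $I$ is reached and $(S_u)_{u \in I}$ is not generic is at most $n^{-3}$.
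\end{claim}

\begin{proof}
Suppose that more than $10^7k$ unpaired words lead from $\beta$ to $\beta'$. An unpaired word has at most one repeated letter, and that letter occurs twice. So, given a set of at most $45$ letters, at most $45^4 + 4 \cdot 45^2 k < 10^7k$ unpaired words have all their non-repeated letters in this set. We can therefore choose greedily $12$ words leading from $\beta$ to $\beta'$, each with a \emph{new} letter. By this we mean a letter other than $*$ which occurs once in the word and in none of the earlier words.

Every letter other than $*$ equals $w_a$ for a unique index $a \in \bigcup_{u \in I} A_u$. There are at most $|\Gamma|^2k^{48}$ ways to specify $\beta$, $\beta'$, and the index or the symbol $*$ in each of the $48$ positions. Fix one such choice in which every word has a new letter, and suppose that it involves $\ell \leq 48$ indices. The values of the other $\ell - 12$ letters determine the values of the $12$ new letters, one word after another. Hence at most $n^{\ell-12}$ assignments of values are possible. By~\eqref{eq:spread}, each occurs with probability at most $(2K/n)^{\ell}$. The probability in question is thus at most $4n^4(2Kk)^{48}n^{-12} \leq n^{-3}$.
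\end{proof}

Now fix a generic configuration $(T_u)_{u \in I}$. We do not condition on its being equal to $(S_u)_{u \in I}$. For $\gamma \in \Gamma$ let $N(\gamma) = \{(u,x) \in I \times V : \gamma \in B(T_u,x)\}$, so that $|N(\gamma)| \leq m_I(\gamma) \leq k$. Define a martingale $D_0, \ldots, D_p$ in $\mathbb{R}^{\Gamma}$ by
$$
D_t(\gamma) = \sum_{(u,x) \in N(\gamma)} \Big(M_t\big(B(T_u,x) \setminus \{\gamma\}\big) - 1\Big).
$$

\begin{claim} \label{cl:fixed}
With probability at least $1 - (k+1)\exp(-\sqrt{n})$, we have $\|D_p\| \leq K^{-4}k\sqrt{n}$ and $\sum_x M_p(B(T_u,x)) \geq n - n^{0.9}$ for every $u \in I$.
\end{claim}

\begin{proof}
By~\eqref{eq:k}, $\sum_t (2K^2kk_t)^2 \leq n^{1.22}$. So Theorem~\ref{thm:azuma} shows that real martingale differences $Y_t$ with $|Y_t| \leq 2K^2kk_t$ satisfy
\begin{equation} \label{eq:scalar}
\mathbb{P}\Big(\Big|\sum_{t \leq p} Y_t\Big| \geq n^{0.9}\Big) \leq \exp(-\sqrt{n}).
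\end{equation}
For fixed $u$, the set $B_t$ meets $B(T_u,x)$ for at most $kk_t$ values of $x$. By~\eqref{eq:M}, we may apply~\eqref{eq:scalar} to the martingale $\sum_x M_t(B(T_u,x))$. This deals with the second assertion.

For the first, let $h_t(\gamma)$ be the number of $(u,x) \in N(\gamma)$ for which $B(T_u,x) \setminus \{\gamma\}$ meets $B_t$. By~\eqref{eq:M},
\begin{equation} \label{eq:increment}
|D_t(\gamma) - D_{t-1}(\gamma)| \leq K\left(h_t(\gamma) + \mathbb{E}_t h_t(\gamma)\right).
\end{equation}
Each element of $B_t$ lies in $B(T_u,x)$ for at most $k$ pairs $(u,x)$, and each such set has at most $j$ elements. Hence $\|h_t\|_1 \leq kjk_t$. As $h_t(\gamma) \leq k$, it follows that $\|h_t\|^2 \leq k^2jk_t$.

Genericity gives a second bound. The number $\|h_t\|^2$ counts tuples $(\gamma,u,x,u',x')$ in which $(u,x)$ and $(u',x')$ both contribute to $h_t(\gamma)$. For each tuple choose $\beta \in B_t \cap B(T_u,x)$ and $\beta' \in B_t \cap B(T_{u'},x')$, both different from $\gamma$. We obtain a word satisfying~\eqref{eq:word}, with $y_1,y_2 \in T_u^*$, $y_3,y_4 \in T_{u'}^*$ and $c(y_2,x) = \gamma$. This word and $\beta$ determine $x$, $\gamma$ and $x'$. They also determine $u$ and $u'$, because the sets $T_u$ are disjoint and each half of the word has a letter other than $*$. At most $2\sum_{u \in I}(d_u+1)d_u \leq 2kj$ paired words can arise, and for each pair $\beta,\beta' \in B_t$ at most $10^7k$ unpaired words can. Altogether,
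$$
\|h_t\|^2 \leq \theta_t := \min\left\{k^2jk_t, \; 2kjk_t + 10^7kk_t^2\right\}.
$$

The indices $t \leq p$ with $k_t \geq j\sqrt{k}$ form an initial segment. By~\eqref{eq:k}, the sum of $k_t$ over this segment is at most $50Ln/(j\sqrt{k})$, so the sum of $\theta_t$ over it is at most $50Lk^{3/2}n$. For the other indices $\theta_t = O(k^{3/2}jk_t)$, and we have $j\sigma_p \leq 50Ln$. Using~\eqref{eq:increment} and $k \geq K^{30}$, we conclude that
$$
\sum_{t \leq p}\|D_t - D_{t-1}\|^2 \leq 4K^2\sum_{t \leq p}\theta_t = O\left(K^2Lk^{3/2}n\right) = O\left(LK^{-13}k^2n\right)
$$
for every outcome of the process. Since $D_0 = 0$,
$$
\|D_p\|^2 = \sum_{t \leq p}\|D_t - D_{t-1}\|^2 + 2\sum_{t \leq p}\langle D_{t-1}, D_t - D_{t-1}\rangle.
$$
The inner products are martingale differences. By~\eqref{eq:M} and~\eqref{eq:increment}, their absolute values are at most
$$
\|D_{t-1}\|_{\infty}\|D_t - D_{t-1}\|_1 \leq Kk \cdot 2Kkjk_t \leq k^2 \cdot 2K^2kk_t.
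$$
By~\eqref{eq:scalar}, their sum is at most $k^2n^{0.9}$ with probability at least $1 - \exp(-\sqrt{n})$. In that case $\|D_p\|^2 \leq K^{-8}k^2n$.
\end{proof}

We have $n^k(k+1)\exp(-\sqrt{n}) = o(1/n)$. So it suffices to show that $I$ is good if it is reached, $(S_u)_{u \in I}$ is generic, and the conclusion of Claim~\ref{cl:fixed} holds for all generic configurations. Apply that conclusion with $T_u = S_u$. Then (G1) holds, and (G3) is vacuous. We verify (G2) with $D_I = D_p$.

Let $\gamma \in B = B(S_u,x)$, where $M_p(B)$ is positive and not frozen, and let $B' = B \setminus \{\gamma\}$. Let $\lambda_t$ and $\lambda'_t$ be the conditional probabilities in the definitions of $M_p(B)$ and $M_p(B')$. Then
$$
\max\{\lambda'_t, \mu_t(\gamma)\} \leq \lambda_t \leq \lambda'_t + \mu_t(\gamma).
$$
In particular $M_p(B')$ is not frozen either, and $M_p(B)$ and $M_p(B')$ are the products over $t \leq p$ of $(1-\lambda_t)^{-1}$ and of $(1-\lambda'_t)^{-1}$, respectively. Furthermore,
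$$
(1-\mu_t(\gamma))(1-\lambda'_t) \leq 1 - \lambda_t + \lambda_t^2 \leq (1-\lambda_t)\exp(2\lambda_t^2),
$$
and $\sum_{t \leq p}\lambda_t^2 \leq n^{-0.3}\log K = o(1)$. Hence $q_p(\gamma)M_p(B) \leq (1+\delta)M_p(B')$. Summing over $(u,x)$, we find that the left-hand side of (G2) is at most $(1+\delta)(|N(\gamma)| + D_p(\gamma))$. Since $|N(\gamma)| \leq m_I(\gamma)$, the block is good.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:array} and Theorem~\ref{thm:main}]
The case $R \leq R_0$ was settled above. Otherwise, run the process. There are at most $n$ blocks, so by Lemmas~\ref{lem:heavy} and~\ref{lem:light}, with positive probability every reached block is good. By Lemma~\ref{lem:nohalt} all $v$ steps are then carried out, and $B_1, \ldots, B_v$ are pairwise disjoint.
\end{proof}

\section{General lower bound} \label{sec:lower}

We follow the strategy which Alon~\cite{Alon} used for cliques, and apply the Lov\'asz Local Lemma to a random proper colouring. We use the lemma in the following form (see~\cite{AS}). If each of finitely many events has probability at most $1/(3d)$ and is mutually independent of all but at most $d$ of the events, itself included, then with positive probability none of them occurs.

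\begin{lem} \label{lem:lower}
Let $F$ be a graph with $m \geq 1$ edges and $\Delta(F) \leq m/8$. Suppose that $G$ forces $F$, that $D \geq \max\{\Delta(G), m\}$ is an integer, and that every vertex of $G$ lies in at most $N$ copies of $F$. Then
$$
m^2/D \leq 2^{13}\log\left(6v(F)(D+1)N\right).
$$
\end{lem}

\begin{proof}
Let $p = 1/(16D)$. In each of $D$ rounds, activate each edge of $G$ with probability $p$, all choices being independent. Colour an edge $i$ if round $i$ is the first in which it is active and no adjacent edge is. Give every remaining edge a colour of its own. This colouring is proper.

Fix a copy of $F$ and expose the rounds in order. Call an edge of the copy fresh if it has not yet been active. Each edge is active at some time with probability at most $1/16$. So the probability that fewer than $m/2$ edges remain fresh at the end is at most $2^m16^{-m/2} = 2^{-m}$.

Suppose that at least $m/2$ edges are fresh before round $i$. As $\Delta(F) \leq m/8$, there are at least $m^2/16$ pairs of disjoint fresh edges. For each pair, consider the event that both its edges are active in round $i$, while no other edge of the copy and no edge adjacent to either of them is. These events are disjoint, and each has probability at least $p^2(1 - (m+4D)p) \geq p^2/2$. If one of them occurs, then two edges of the copy receive colour $i$. It follows that the copy is rainbow with probability at most
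$$
2^{-m} + \left(1 - m^2p^2/32\right)^D \leq 2\exp\left(-2^{-13}m^2/D\right).
$$

Whether the copy is rainbow depends only on the choices for edges which meet its vertex set. This event is therefore mutually independent of the corresponding events for all but at most $v(F)(D+1)N$ copies. If the asserted inequality failed, the Local Lemma would give a proper colouring of $G$ without a rainbow $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For the first bound, let $F \subseteq H$ attain $\psi(H)$, let $D = AR(H)$ and let $G = K_D$. For the second, let $F$ be a connected subgraph attaining $\psi_c(H)$, let $D = AR_d(H) + 1$, and let $G$ be a graph of maximum degree $D-1$ which forces $H$.

In both cases $G$ forces $F$, and $m := e(F) \leq D$ by~\eqref{eq:trivial}. Since $F$ has no isolated vertices, $v(F) \leq 2D$. Every vertex of $G$ lies in at most $v(F)D^{v(F)}$ copies of $F$; in the second case this is seen by embedding $F$ along a spanning tree.

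Put $z = m^2/v(F)$. If $\Delta(F) \leq m/8$, then Lemma~\ref{lem:lower} gives $z = O(D\log(D+1))$. Otherwise $v(F) > m/8$, so $z < 8m \leq 8D$. In either case $D = \Omega(z/\log(2+z))$, and the theorem follows.
\end{proof}

\section{Complete bipartite, degenerate and regular graphs} \label{sec:applications}

The function $z/\log(2+z)$ is increasing for $z \geq 0$. If $H$ has degeneracy $k$, then $\psi(H) \leq ke(H)$ and $\Delta(H) \leq e(H)$, and so
\begin{equation} \label{eq:deg}
\frac{\psi(H)}{\log(2+\psi(H)/\Delta(H))} \leq \frac{ke(H)}{\log(2+ke(H)/\Delta(H))} \leq \frac{ke(H)}{\log(k+1)} \,.
\end{equation}
If $H$ has no isolated vertices, then $v(H) \leq 2e(H)$. In that case~\eqref{eq:main} holds, with $\eps = 1/2$, for some $n = O(ke(H)/\log(k+1))$.

\begin{proof}[Proof of Theorem~\ref{thm:bipartite}]
The degeneracy of $K_{s,t}$ is $s$, so the upper bounds on $AR(K_{s,t})$ and $AR_d(K_{s,t})$ follow from Theorem~\ref{thm:main} and~\eqref{eq:deg}.

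To bound $f(s,t)$, view a proper edge colouring of $K_{n,n}$ as a Latin array, and apply Proposition~\ref{prop:array} to $K_{2s,2t}$. This is possible for some $n = O(s^2t/\log(s+1))$. In the resulting numbering, let $U_1$ be the first $s$ vertices of the part of size $2s$, and let $U_2$ be the last $s$. Each vertex of the other part follows all of $U_1$ or precedes all of $U_2$, and one of these alternatives holds for at least $t$ vertices. We obtain an $s \times t$ or a $t \times s$ subarray with distinct entries, which is a rainbow copy of $K_{s,t}$.

It remains to bound $AR_d(K_{s,t})$, the smallest of the three quantities, from below. For $s < 8$ the trivial bound $AR_d(K_{s,t}) \geq t$ suffices, so let $s \geq 8$. Put $D = AR_d(K_{s,t}) + 1 \geq st$. We may assume that $D \leq s^2t$. In a graph of maximum degree at most $D$, every vertex lies in at most $2D^s\binom{D}{t}$ copies of $K_{s,t}$. Indeed, one part lies in the neighbourhood of that vertex, and the other lies in the neighbourhood of any vertex of the first. Now $\binom{D}{t} \leq (3s^2)^t$ and $s\log t \leq t\log s$, so Lemma~\ref{lem:lower} gives
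$$
s^2t^2/D = O\left(s\log(s^2t) + t\log s\right) = O(t\log s).
$$
Hence $D = \Omega(s^2t/\log s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degenerate}]
Let $H'$ be obtained from $H$ by deleting its isolated vertices. Then $AR(H) = \max\{v(H), AR(H')\}$ and $AR_d(H) = AR_d(H')$. The upper bounds follow by applying Theorem~\ref{thm:main} and~\eqref{eq:deg} to $H'$.

For the converse, write $m = \binom{k}{2} + kt + b$ with $t \geq 1$ and $0 \leq b < k$. Start with $K_k$, add $t$ vertices adjacent to all of its vertices, and add one more vertex adjacent to $b$ of them. The resulting graph has $m$ edges and degeneracy $k$. If $k = 1$, it contains $K_{1,m}$. If $k \geq 2$, it contains $K_{s,t'}$ with $s = \lfloor k/2 \rfloor$ and $t' = t + \lceil k/2 \rceil \geq m/(2k)$. In both cases Theorem~\ref{thm:bipartite} gives the required bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:order}]
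If $H$ has no isolated vertices, then $v(H) \leq 2e(H)$ and $e(H)/2 \leq \psi(H) \leq e(H)^2$. When $\Delta(H) \leq e(H)^{1-\alpha}$, it follows that $\log(2+\psi(H)/\Delta(H))$ and $\log(2+\psi(H))$ are both $\Theta_{\alpha}(\log(e(H)+1))$. When $H$ is connected and $d$-regular, $\psi(H) = \psi_c(H) = de(H)/2$, and both logarithms are $\Theta(\log v(H))$. The two assertions now follow from~\eqref{eq:trivial} and Theorems~\ref{thm:main} and~\ref{thm:lower}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:asymptotic}]
The hypothesis implies that $e(H) \to \infty$ and that the middle term of~\eqref{eq:deg} is $o(e(H))$. Since $H$ is connected, $v(H) \leq e(H)+1$. Apply Theorem~\ref{thm:main} with an arbitrarily small fixed $\eps$, and use~\eqref{eq:trivial}.
\end{proof}

\section{Concluding remarks and open problems} \label{sec:open}

\noindent \textbf{Vertices of very large degree.} We have not determined the order of $AR(H)$ for every graph. When $\Delta(H) = e(H)^{1-o(1)}$, our upper and lower bounds may differ by a factor of order $\log(2+\psi(H))/\log(2+\psi(H)/\Delta(H))$. Theorem~\ref{thm:bipartite} shows that the upper bound is the truth for complete bipartite graphs. In particular, $\Delta(H)$ cannot be deleted from~\eqref{eq:main}. We expect a complete answer to depend on how the neighbourhoods of the vertices of very large degree overlap.

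Some restriction on the degrees is needed in Corollary~\ref{cor:asymptotic} as well, even for planar graphs. Adapting an example from~\cite{GH}, colour the edge $xy$ of the complete graph on $\mathbb{Z}_3^r$ by $x+y$. If $\{a,b\}$ and $T$ span a rainbow $K_{2,t}$, then $T$ meets each coset of $\langle a-b \rangle$ at most once. Hence $AR(K_{2,t}) \geq 3t-2$ for $t = 3^{r-1}+1$, although $K_{2,t}$ has only $2t$ edges.

\bigskip

\noindent \textbf{Disconnected graphs.} Our lower bound on $AR_d(H)$ involves only connected subgraphs, and we do not know whether $AR_d(H) = \Theta(AR(H))$ for all graphs without isolated vertices. A test case is the disjoint union $H$ of $k$ copies of $K_k$. Corollary~\ref{cor:order} gives $AR(H) = \Theta(k^4/\log k)$, but our bounds give only $AR_d(H) = \Omega(k^3)$.

\bigskip

\noindent \textbf{Cycles.} Corollary~\ref{cor:asymptotic} gives $AR_d(C_k) = (1+o(1))k$, in place of the upper bound $2k+O(1)$ of~\cite{GH}. This special case is not new, as it follows from~\cite{EGJ}. Moreover, Bowtell, Montgomery, M\"uyesser and Pokrovskiy~\cite{BMMP} recently showed that every properly edge coloured $K_n$ has a rainbow cycle which misses only $O(1)$ vertices. Our method does not decide whether $AR_d(C_k) = k-1$ for all large $k$.

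\end{document}
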